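\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\KG}{\mathcal K_G}\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Continuous Parseval-like formulas with the Grothendieck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blei represented the inner product of $l^2(A)$ by an integral over
$\Omega_A=\{-1,1\}^A$ whose factors are uniformly bounded and depend
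continuously on the vectors. He asked whether continuity forces a constant
larger than the Grothendieck constant $\KG$. We show that it does not. For every
infinite $A$, and for real or complex scalars, there are maps $\phi,\psi$ from
the unit ball of $l^2(A)$ into $L^\infty(\Omega_A)$, weak-to-weak* continuous
and uniformly continuous into $L^2$, such that
\[
\ip xy=\int_{\Omega_A}\phi(x)\overline{\psi(y)}\,d\PP_A,\qquad
\|\phi(x)\|_\infty,\ \|\psi(y)\|_\infty\le\sqrt{\KG}.
\]
The bound is optimal. For countable $A$ and any larger bound, the maps can also
be made norm-continuous into $C(\Omega_A)$. They are never uniformly continuous
into $L^\infty$, and weak continuity excludes $L^\infty$-continuity when
$|A|\ge\aleph_\omega$. We deduce formulas with a single map, and answer the five
problems at the end of Blei's paper.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

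\subsection{The inequality}
Throughout, $A$ is an infinite set, $\K$ is $\R$ or $\C$, and $B$ is the closed
unit ball of $l^2=l^2_\K(A)$. We write $\ip xy=\sum x_\alpha\overline{y_\alpha}$
and $x\cdot y=\sum x_\alpha y_\alpha$. The Grothendieck constant $\KG=\KG^\K$ is
the least $K$ such that
\begin{equation}\label{GT}
\Big|\sum_{j,k}a_{jk}\ip{x_j}{y_k}\Big|\le
K\sup\Big\{\Big|\sum_{j,k}a_{jk}s_j\overline{t_k}\Big|:
s_j,t_k\in\K,\ |s_j|,|t_k|\le1\Big\}
\end{equation}
for all finite $\K$-valued arrays $(a_{jk})$ and all $x_j,y_k\in B$. Its value
is unknown. We use the estimates $\KG^\R<1.7823$ \cite{Kr} and
$\KG^\C<1.40491$ \cite{Ha}; for recent progress see \cite{SLX,HJM}.

\subsection{Parseval-like formulas}
Let $(\Omega,\mu)$ be a probability space. A pair of maps
$\phi,\psi:B\to L^\infty(\Omega,\mu;\K)$ is a \emph{representation with bound
$K$} if
\begin{equation}\label{rep}
\ip xy=\int_\Omega\phi(x)\overline{\psi(y)}\,d\mu,\qquad
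\|\phi(x)\|_\infty,\ \|\psi(y)\|_\infty\le\sqrt K,\qquad x,y\in B.
\end{equation}
Summing \eqref{rep} against an array gives \eqref{GT}, so $K\ge\KG$. Duality
supplies a representation with $K=\KG$, but gives it no continuity.

Let $\PP_A$ be the uniform measure on $\Omega_A=\{-1,1\}^A$. Call a map from $B$
into $L^\infty(\Omega_A,\PP_A)$ \emph{regular} if it is one-one, odd,
weak-to-weak* continuous, and continuous from the $l^2$-norm to the $L^2$-norm.
The main theorem of Blei \cite[Theorem 3.5]{B1} provides, for $\K=\C$, a regular
map $\Phi$ with
\begin{equation}\label{single}
x\cdot y=\int_{\Omega_A}\Phi(x)\Phi(y)\,d\PP_A,\qquad x,y\in B,
\end{equation}
and $\|\Phi(x)\|_\infty\le5.68$. Tuning the construction lowers this to about
$4.57$, and gives a continuous form of the Grothendieck theorem with constant
about $6.25$ \cite[\S6.2]{B1}. (Our numbering of \cite{B1} is that of its
November 2011 version.)

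Two questions arise there. Is the best constant for continuous representations
larger than $\KG$ \cite[Remark 3.7.iii, Problem 13.2]{B1}? And, since Blei's map
is discontinuous in the $L^\infty$-norm \cite[\S7.3]{B1}, how much continuity
can a representation have?

We show that the best constant is exactly $\KG$ and is attained
(Theorem \ref{main}). For countable $A$, continuity in the $L^\infty$-norm can
be added at arbitrarily small cost (Theorem \ref{sup}), and two natural
strengthenings of this are false (Theorem \ref{no}). In \eqref{single} the bound
drops to $1.677$, and we identify the optimal bound in two variants of that
formula (Theorem \ref{one}). What we could not settle is stated in
\S\ref{open}.

\subsection{Earlier work}
The closest result is that of Naor and Regev \cite{NR}, who proved that
Krivine's rounding schemes approach $\KG^\R$. We use their idea of applying an
optimal finite-dimensional representation to a Gaussian projection. Their
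theorem concerns the real unit sphere and constants above $\KG$; it does not
address attainment or weak continuity. Limits of rounding schemes are used for
numerical bounds in \cite{SLX}. In \cite{B2} Blei returned to the infimum of the
bounds in \eqref{single}, with no continuity required, and showed that its
square is at most $4\KG$.

The geometric series that removes the error in \S\ref{iter} is Blei's device
\cite[\S5]{B1}. Lemma \ref{BG} is a case of the Bartle--Graves theorem
\cite{BG}. The lower bound in \S\ref{num} adapts the argument of Davie and Reeds
\cite{DR}. In \S\ref{large} we use Kuratowski's free set theorem \cite{Ku};
free sets were applied to weakly compact balls in \cite{AM}.

\section{\bf Integral representations: the results}

\subsection{The optimal constant}

\begin{theorem}\label{main}
For every infinite set $A$, and for $\K=\R$ or $\C$, there is a representation
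$(\phi,\psi)$ on $(\Omega_A,\PP_A)$ with bound $\KG$ in which both maps are
regular. They are uniformly continuous from the $l^2$-norm to the $L^2$-norm.
\end{theorem}

Let $X,Y$ be topological spaces. Following \cite[Definition 3.2]{B1}, consider
the factorizations $f(x,y)=\int g(x)h(y)\,d\mu$ with $g$ and $h$ continuous into
$L^2(\mu)$. The infimum of $\sup\|g\|_2\sup\|h\|_2$ is $\|f\|_{G_2}$, and that
of $\sup\|g\|_\infty\sup\|h\|_\infty$ is $\|f\|_{\tilde V_2}$. Weakly continuous
$g,h$ define $\|f\|_{\mathcal WG_2}$ and $\|f\|_{\widetilde{\mathcal WV}_2}$.

\begin{corollary}\label{cor}
For all $X$, $Y$ and $f$,
\[
\|f\|_{\tilde V_2}\le\KG\|f\|_{G_2},\qquad
\|f\|_{\widetilde{\mathcal WV}_2}\le\KG\|f\|_{\mathcal WG_2},
\]
and $\KG$ is the best constant in both. Thus the constants $\mathcal K_{CG}$ and
$\mathcal K_{\mathcal WCG}$ of \cite[Remark 3.7]{B1} equal $\KG$, and
\cite[Problem 13.2]{B1} has a negative answer.
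\end{corollary}

\begin{proof}
Normalize $g$ and $\overline h$ to take values in the unit ball of $L^2(\mu)$,
and compose them with $\phi$ and $\psi$. The inner product on $B\times B$ shows
that the constant cannot be lowered.
\end{proof}

\subsection{Continuity in the supremum norm}

\begin{theorem}\label{sup}
If $A$ is countable and $K>\KG$, there is a representation with bound $K$ by
regular maps that are continuous from $(B,\|\cdot\|_2)$ into
$(C(\Omega_A),\|\cdot\|_\infty)$.
\end{theorem}

\begin{theorem}\label{no}
Let $(\phi,\psi)$ be a representation with any finite bound.
\begin{itemize}
\item[(i)] $\phi$ is not uniformly continuous from the $l^2$-norm to the
$L^\infty$-norm.
\item[(ii)] If $|A|\ge\aleph_\omega$, the probability space is
$(\Omega_A,\PP_A)$, and $\phi$ is weak-to-weak* continuous, then $\phi$ is
discontinuous at $0$ from the $l^2$-norm to the $L^\infty$-norm.
\end{itemize}
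\end{theorem}

\subsection{A single map}
Formula \eqref{single} is dual to a quadratic inequality. Let $\kappa_\K$ be the
least $\kappa$ such that
\begin{equation}\label{quad}
\Big|\sum_{j,k}a_{jk}\,x_j\cdot x_k\Big|\le
\kappa\sup\Big\{\Big|\sum_{j,k}a_{jk}z_jz_k\Big|:z_j\in\C,\ |z_j|\le1\Big\}
\end{equation}
for all finite complex arrays and all $x_j$ in the unit ball of $l^2_\K$. If a
complex-valued $\Phi$ satisfies \eqref{single}, then summing against an array
gives $\sup_B\|\Phi(x)\|_\infty\ge\sqrt{\kappa_\K}$.

\begin{theorem}\label{one}
Formula \eqref{single} is satisfied by complex-valued maps of the following
kinds.
\begin{itemize}
\item[(a)] For $\K=\R$: a regular map with
$\|\Phi(x)\|_\infty\le\sqrt{\kappa_\R}$. This bound is optimal.
\item[(b)] For $\K=\C$: a regular map with
$\|\Phi(x)\|_\infty\le(2\KG^\C)^{1/2}<1.677$. For countable $A$ and any bound
above $(2\KG^\C)^{1/2}$, it can also be made norm-continuous into
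$C(\Omega_A)$.
\item[(c)] For $\K=\C$ and any $K>\sqrt{\kappa_\C}$: an odd map on all of
$l^2$, continuous in the $L^\infty$-norm, with
$\|\Phi(x)\|_\infty\le K\|x\|_2$. No $K<\sqrt{\kappa_\C}$ is possible.
\end{itemize}
Moreover $1.63<\kappa_\R\le\kappa_\C$, so that
$1.276<\sqrt{\kappa_\R}<1.336$ and $1.276<\sqrt{\kappa_\C}<1.351$.
\end{theorem}

\begin{remark}
Part (b) is \cite[Theorem 3.5]{B1} with a smaller bound. Part (c) is the
statement in the abstract of \cite{B1}, with the optimal range of constants and
$L^\infty$ in place of $L^2$. In all these results injectivity is automatic,
because the formula recovers $x$ from its image.
\end{remark}

\section{\bf Tools}

\subsection{Finite representations}

\begin{lemma}\label{fin}
Let $D$ be a finite subset of the unit ball of $l^2_\K$ or of $\K^d$.
\begin{itemize}
\item[(i)] There are $\K$-valued functions $f_w,h_w$ $(w\in D)$ on a finite
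probability space $(\Sigma,\nu)$, bounded by $\sqrt{\KG}$, with
$\ip w{w'}=\int f_w\overline{h_{w'}}\,d\nu$.
\item[(ii)] There are complex functions $f_w$ on such a space, bounded by
$\sqrt{\kappa_\K}$, with $w\cdot w'=\int f_wf_{w'}\,d\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrices $(s_w\overline{t_{w'}})$ with $|s_w|,|t_w|\le1$ form a compact
balanced set. Its convex hull contains $(\ip w{w'})/\KG$, since a separating
functional would violate \eqref{GT}. This is (i). For (ii), use the matrices
$(z_wz_{w'})$ and \eqref{quad}; the finiteness of $\kappa_\K$ is shown in
\S\ref{num}.
\end{proof}

\subsection{Passing to a limit}

\begin{lemma}\label{lim}
Let $|I|\le|A|$. For each $n$ in some index set, let $(f^n_i)_{i\in I}$ be random
variables on a probability space depending on $n$, all bounded by $K$. Let
$\mathcal U$ be an ultrafilter on the index set. Then there are
$f_i\in L^\infty(\Omega_A,\PP_A)$, bounded by $K$, whose finite-dimensional
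distributions are the $\mathcal U$-limits of those of $(f_i^n)$.
\end{lemma}

\begin{proof}
The limits exist by compactness and are consistent, so Kolmogorov's theorem
realizes them on some probability space. The measure algebra of the resulting
family is generated by at most $|A|$ sets. By Maharam's theorem
\cite[\S332]{Fr}, every probability algebra with this property embeds, with its
measure, in that of $\Omega_A$.
\end{proof}

\subsection{Gaussian vectors}
Let $\gamma_d$ be the law of a centered Gaussian vector $g$ in $\K^d$ with
independent, identically distributed coordinates, circular if $\K=\C$, and
$\E|g|^2=1$. Let $g,g'$ be independent with this law, and let $t\in\K$,
$|t|\le1$. Mehler's formula \cite{Ja} states that for $F\in L^2(\gamma_d)$,
\begin{equation}\label{mehler}
\E\,F\big(tg+\sqrt{1-|t|^2}\,g'\big)\overline{F(g)}
=\sum_{j,k\ge0}\|F_{jk}\|_2^2\,t^j\,\overline t^{\,k}.
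\end{equation}
Here $F_{jk}$ is the Hermite component of bidegree $(j,k)$. For $\K=\R$ only
$k=0$ occurs.

For a finite set $D\subset\K^d$, let $\mathcal P(D)$ be the simplex of
probability vectors on $D$, with the $l^1$-norm. The barycenter of
$c\in\mathcal P(D)$ is $\beta(c)=\sum_wc_ww$.

\begin{lemma}\label{net}
For $0<\delta<1$ there are $d$, a finite subset $D$ of the unit ball of $\K^d$,
and a Lipschitz map $p:\K^d\to\mathcal P(D)$ such that $\pi=\beta\circ p$
satisfies $\|\pi(g)-g\|_2\le\delta$.
\end{lemma}

\begin{proof}
Let $d\ge8/\delta^2$, and let $\rho$ be the nearest-point map onto the unit
ball. Then $\E|\rho(g)-g|^2\le\E(|g|^2-1)^2\le2/d\le\delta^2/4$. Take a
$\delta/4$-net $D$ of the ball, and take $p_w(z)$ proportional to
$(\delta/2-|\rho(z)-w|)_+$. The normalizing sum is at least $\delta/4$, so $p$
is Lipschitz. Finally, $|\pi(z)-\rho(z)|\le\delta/2$.
\end{proof}

\subsection{Continuous selections}

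\begin{lemma}\label{BG}
Let $B_0$ be dense in the unit ball $B_X$ of a Banach space, and let
$0<\delta<1$. There is a norm-continuous map $c:B_X\to l^1(B_0)$ with
$\sum_wc_w(x)w=x$ and $\|c(x)\|_1\le(1-\delta)^{-1}$.
\end{lemma}

\begin{proof}
Let $c^0=(c^0_w)$ be a locally finite partition of unity on $B_X$, subordinate
to the open $\delta$-balls centered in $B_0$. Then
$r(x)=\delta^{-1}(x-\sum_wc^0_w(x)w)$ maps $B_X$ continuously into itself. Put
$c(x)=\sum_{k\ge0}\delta^kc^0(r^kx)$, where $r^k$ is the $k$th iterate.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{pf}

We construct approximate representations whose covariances are power series in
$\ip xy$ with nonnegative coefficients. This property survives in the limit, and
it implies both kinds of continuity.

\subsection{An approximate formula}
Fix $\delta$. Take $d,D,p$ from Lemma \ref{net}, and $f_w,h_w$ from
Lemma \ref{fin}(i). Let $g_0$ and $g_\alpha$ $(\alpha\in A)$ be independent with
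law $\gamma_d$. For $x\in B$ put
\[
Z(x)=\sum_\alpha x_\alpha g_\alpha,\qquad
Y(x)=Z(x)+\sqrt{1-\|x\|_2^2}\;g_0,\qquad
c(x)=\E\big[p(Y(x))\,\big|\,(g_\alpha)_{\alpha\in A}\big].
\]
Each $Y(x)$ has law $\gamma_d$. On the product of the Gaussian space with
$\Sigma$, define
\[
\phi_\delta(x)=\sum_wc_w(x)f_w,\qquad \psi_\delta(x)=\sum_wc_w(x)h_w .
\]
These are convex combinations, so they are bounded by $\sqrt{\KG}$.

The vector $b(x)=\beta(c(x))$ satisfies $|b(x)|\le1$. The difference $b(x)-Z(x)$
is the conditional expectation of $\pi(Y(x))-Y(x)$, so its $L^2$-norm is at most
$\delta$. Since $Z$ is a linear isometry,
\begin{equation}\label{approx}
\Big|\int\phi_\delta(x)\overline{\psi_\delta(y)}-\ip xy\Big|
=\big|\E\ip{b(x)}{b(y)}-\E\ip{Z(x)}{Z(y)}\big|\le2\delta .
\end{equation}

\subsection{The covariance}
Fix $\sigma\in\Sigma$ and let $F=\sum_wp_w(\cdot)f_w(\sigma)$. Let $Y'(y)$ be
defined like $Y(y)$, with an independent copy of $g_0$. Given $(g_\alpha)$, the
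vectors $Y(x)$ and $Y'(y)$ are independent. Therefore
\[
\E\,\phi_\delta(x)\overline{\phi_\delta(y)}=\E\,F(Y(x))\overline{F(Y'(y))}.
\]
The pair $(Y(x),Y'(y))$ has the law of the pair in \eqref{mehler} with
$t=\ip xy$. This includes the case $x=y$. Integrating over $\sigma$, we obtain
\begin{equation}\label{cov}
\int\phi_\delta(x)\overline{\phi_\delta(y)}=H_\delta(\ip xy),\qquad
H_\delta(t)=\sum_{j,k}a^\delta_{jk}t^j\overline t^{\,k},
\end{equation}
with $a^\delta_{jk}\ge0$ and $\sum a^\delta_{jk}\le\KG$. The same argument
applies to $\psi_\delta$, with its own coefficients.

\subsection{The limit}
Let $B_0$ be a dense subset of the \emph{open} unit ball with $|B_0|=|A|$. Apply
Lemma \ref{lim} to $(\phi_\delta(x),\psi_\delta(x))_{x\in B_0}$, with
$\delta=1/n$ and a free ultrafilter $\mathcal U$. We obtain
$\phi,\psi:B_0\to L^\infty(\Omega_A)$, bounded by $\sqrt{\KG}$. By
\eqref{approx} they satisfy \eqref{rep} on $B_0$.

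Put $a_{jk}=\lim_{\mathcal U}a_{jk}^\delta$. Then $\sum a_{jk}\le\KG$, so
$H(t)=\sum a_{jk}t^j\overline t^{\,k}$ is continuous on $\{|t|\le1\}$. The terms
of $H_\delta(t)$ with $j+k\ge N$ contribute at most $\KG|t|^N$, so
$\lim_{\mathcal U}H_\delta(t)=H(t)$ for $|t|<1$. Since $|\ip xy|<1$ on $B_0$,
\begin{equation}\label{H}
\int_{\Omega_A}\phi(x)\overline{\phi(y)}\,d\PP_A=H(\ip xy),\qquad x,y\in B_0.
\end{equation}
Convergence of $H_\delta$ on $|t|=1$ is not needed.

\subsection{$\phi$ is uniformly continuous into $L^2$}
By \eqref{H},
\[
\|\phi(x)-\phi(y)\|_2^2
=H(\|x\|_2^2)+H(\|y\|_2^2)-2\operatorname{Re}H(\ip xy).
\]
As $H$ is uniformly continuous, so is $\phi:B_0\to L^2$, and likewise $\psi$.
Extend both to $B$ by continuity. The supremum bounds and the identities
\eqref{rep} and \eqref{H} are preserved by $L^2$-limits.

\subsection{$\phi$ is weakly continuous}
By \eqref{H}, the function $x\mapsto\int\phi(x)\overline v$ is weakly continuous
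when $v=\phi(y)$. It vanishes when $v$ is orthogonal to all $\phi(y)$. These two
kinds of $v$ span a dense subspace of $L^2$, and hence of $L^1$. Since $\phi$ is
bounded in $L^\infty$, it is weak-to-weak* continuous. The same holds for
$\psi$.

Finally, replace $\phi(x)$ by $(\phi(x)-\phi(-x))/2$, and $\psi$ likewise. This
makes both maps odd and preserves the other properties. \qed

\section{\bf Proof of Theorem \ref{sup}}

Take $A=\N$, and write $\Omega=\Omega_\N$. We reveal the coordinates of $x$ one
at a time, and stop the resulting martingale when it oscillates too much. The
martingale property gives weak continuity, and the stopping gives continuity in
the supremum norm.

\subsection{A stopped martingale}

\begin{lemma}\label{mart}
Let $0<\delta<1$, and take $d,D,p$ from Lemma \ref{net}. There are a linear
isometry $L:l^2\to L^2(\Omega;\K^d)$ and a map $c:B\to C(\Omega;\mathcal P(D))$
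such that each $c_w$ is weak-to-weak* continuous and continuous in the supremum
norm, and
\[
\|\beta(c(x))-Lx\|_2\le4\delta,\qquad x\in B.
\]
\end{lemma}

\begin{proof}
Cut each real coordinate of $\K^d$ at its dyadic quantiles. This partitions
$\K^d$ into finitely many cells of equal $\gamma_d$-measure, their number being
a power of $2$. Take the partition so fine that the conditional mean $\hat g$ of
$g$, given its cell, satisfies $\|g-\hat g\|_2\le\delta$.

Let $g_0,g_1,\dots$ be independent with law $\gamma_d$. The sequence of cells
containing $g_1,g_2,\dots$ may be identified with a uniformly distributed point
of $\Omega$. Let $\F_n$ be the finite field generated by the first $n$ cells.
Below, $C$ denotes constants that depend only on $\delta$ and on the choices
just made. In particular, $|\hat g_j|\le C$ and
$\E[|g_j-\hat g_j|^2\mid\F_j]\le C$ everywhere.

\emph{The martingale.} For $x\in B$ and $n\ge0$, put
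\[
t_n=\sum_{j\le n}|x_j|^2,\quad S_n=\sum_{j\le n}x_j\hat g_j,\quad
Y_n=\sum_{j\le n}x_jg_j+\sqrt{1-t_n}\,g_0,\quad M_n=\E[p(Y_n)\mid\F_n],
\]
where the sums start at $j=1$. The vector $x_ng_n+\sqrt{1-t_n}\,g_0$ has the law
of $\sqrt{1-t_{n-1}}\,g_0$. Hence $(M_n)$ is a $\mathcal P(D)$-valued
martingale. It is clear that $M_n$ is a continuous function of
$x_1,\dots,x_n$ alone.

For $m<n$ we have $M_n-M_m=\E[p(Y_n)-p(Y_m)\mid\F_n]$. Given $\F_n$, the vectors
$g_j-\hat g_j$ $(j\le n)$ are independent and centered. Also
$|\sqrt{1-t_n}-\sqrt{1-t_m}|\le\sqrt{t_n-t_m}$. Since $p$ is Lipschitz,
\begin{equation}\label{osc}
\|M_n-M_m\|_1\le C\big(|S_n-S_m|+\sqrt{t_n-t_m}\big)
\quad\text{everywhere on }\Omega.
\end{equation}

\emph{The stopping rule.} With $0/0=0$ and $V_0=0$, let
\[
V_n=\max_{0\le i<j\le n}\frac{|S_j-S_i|}{(t_j-t_i)^{1/4}} .
\]
Each quotient is at most $C\sqrt n\,(t_j-t_i)^{1/4}$, so $V_n$ is continuous in
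$x_1,\dots,x_n$.

The sequence $(\sum_{j\le n}x_jg_j)_n$ has the law of $(W(t_n))_n$, where $W$ is
Brownian motion with $W(1)\sim\gamma_d$. Its conditional expectation given the
cells is $(S_n)_n$. By Jensen's inequality and Kolmogorov's continuity theorem,
\[
\E\sup_nV_n\le\E\sup_{0\le s<t\le1}\frac{|W(t)-W(s)|}{(t-s)^{1/4}}<\infty .
\]
Thus we can fix $\Lambda>0$, independent of $x$, with
$\PP(\sup_nV_n>\Lambda)\le\delta^2$.

Let $\tau_\lambda=\inf\{n:V_n>\lambda\}$. Averaging over the threshold, define
\[
N_n=\frac1\Lambda\int_\Lambda^{2\Lambda}M_{n\wedge\tau_\lambda}\,d\lambda
=M_0+\sum_{j\le n}\chi(V_{j-1})(M_j-M_{j-1}),
\]
where $\chi(v)=\min\{1,(2-v/\Lambda)_+\}$. The first expression shows that
$N_n\in\mathcal P(D)$. The second shows that $(N_n)$ is a martingale, and that
$N_n$ is a continuous function of $x_1,\dots,x_n$ alone.

\emph{Uniform convergence.} Let $m<n$ and $\lambda\le2\Lambda$, and put
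$e_m(x)=\sum_{j>m}|x_j|^2$. If $\tau_\lambda\le m$, the stopped martingale does
not move after time $m$. Otherwise $k=n\wedge\tau_\lambda$ satisfies $k>m$ and
$V_{k-1}\le2\Lambda$, so
\[
|S_k-S_m|\le2\Lambda(t_{k-1}-t_m)^{1/4}+C|x_k|\le Ce_m(x)^{1/4}.
\]
By \eqref{osc}, $N_n(x)$ converges uniformly on $\Omega$ to a continuous
function $c(x)$, and
\begin{equation}\label{tail}
\sup_\Omega\|c(x)-N_m(x)\|_1\le Ce_m(x)^{1/4}.
\end{equation}

\emph{Continuity.} Given $x$, choose $m$ with $e_m(x)$ small. Then $e_m$ is
small on a norm neighborhood of $x$. As $N_m$ is continuous, \eqref{tail} shows
that $c$ is continuous at $x$ in the supremum norm. If $v$ is
$\F_n$-measurable, then $\int c_w(x)v=\int N_n(x)_w\,v$ is a continuous function
of $x_1,\dots,x_n$. Such $v$ are dense in $L^1$, so $c_w$ is weak-to-weak*
continuous.

\emph{The barycenter.} We have $\beta(M_n)-S_n=\E[\pi(Y_n)-Y_n\mid\F_n]$, whose
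$L^2$-norm is at most $\delta$. Outside an event of probability at most
$\delta^2$ we have $N_n=M_n$, so $\|\beta(N_n)-\beta(M_n)\|_2\le2\delta$.
Finally, $\sum_jx_j\hat g_j=\|\hat g\|_2\,Lx$ for a linear isometry $L$, and
$1-\delta\le\|\hat g\|_2\le1$. Add the three errors and let $n\to\infty$.
\end{proof}

\subsection{Removing the error}\label{iter}
Let $\delta<1/8$, and take $f_w,h_w$ from Lemma \ref{fin}(i). Partition a second
copy of $\Omega$ into clopen sets indexed by $\sigma\in\Sigma$, of measures
$\mu_\sigma\ge\nu(\sigma)/(1+\delta)^2$. On the set indexed by $\sigma$, give
$f_w$ and $h_w$ their values at $\sigma$, multiplied by
$(\nu(\sigma)/\mu_\sigma)^{1/2}$. They become continuous functions, bounded by
$(1+\delta)\sqrt{\KG}$, with the same pairings.

On $\Omega^2$ put $\phi_1(x)=\sum_wc_w(x)\otimes f_w$ and
$\psi_1(x)=\sum_wc_w(x)\otimes h_w$. With $b=\beta\circ c$, we have
$\int\phi_1(x)\overline{\psi_1(y)}=\ip{b(x)}{b(y)}_{L^2}$. Define
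\[
R(x)=\frac1{\sqrt2}\Big(\frac{Lx-b(x)}{4\delta},\ b(x)\Big),\qquad
T(y)=\frac1{\sqrt2}\Big(Ly,\ \frac{Ly-b(y)}{4\delta}\Big),
\]
and identify $L^2(\Omega;\K^d)\oplus L^2(\Omega;\K^d)$ with $l^2$. By
Lemma \ref{mart}, $R$ and $T$ map $B$ into $B$, and they are continuous for the
norm topology and for the weak topology. Moreover,
\begin{equation}\label{res}
\ip xy=\int\phi_1(x)\overline{\psi_1(y)}+8\delta\ip{R(x)}{T(y)} .
\end{equation}

Let $r_0,r_1,\dots$ be the coordinate functions on a third copy of $\Omega$.
Using the iterates of $R$ and $T$, put
\[
\phi(x)=\sum_{k\ge0}(8\delta)^{k/2}\phi_1(R^kx)\otimes r_k,\qquad
\psi(y)=\sum_{k\ge0}(8\delta)^{k/2}\psi_1(T^ky)\otimes r_k .
\]
The $r_k$ are orthonormal, so iterating \eqref{res} gives
$\ip xy=\int\phi(x)\overline{\psi(y)}$. The series converge uniformly on
$B\times\Omega^3$, so both kinds of continuity pass to the sums. Both maps are
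bounded by $(1+\delta)\sqrt{\KG}/(1-\sqrt{8\delta})$, which is less than
$\sqrt K$ for small $\delta$. Take odd parts, and identify $\Omega^3$ with
$\Omega$. \qed

\section{\bf Proof of Theorem \ref{no}}

\subsection{Uniform continuity}
Suppose that $\phi$ is uniformly continuous into $L^\infty$, and that
$\|\psi(y)\|_\infty\le K$ on $B$. Since $\phi$ is bounded, for each $\eta>0$
there is $\Lambda$ such that
\[
\|\phi(x)-\phi(y)\|_\infty\le\eta+\Lambda\|x-y\|_2^2,\qquad x,y\in B.
\]
Consider the cube $Q=\{\pm n^{-1/2}\}^n\subset B$. On $Q$, the quantity
$\|x-y\|_2^2$ is $4/n$ times the Hamming distance.

For almost every $\omega$, the function
$G(x)=\operatorname{Re}\phi(x)(\omega)$ obeys the same estimate on $Q$. Put
$G^*(x)=\min_{y\in Q}(G(y)+\Lambda\|x-y\|_2^2)$. Then $G-\eta\le G^*\le G$, and
changing one coordinate changes $G^*$ by at most $4\Lambda/n$. By the
Efron--Stein inequality, $G^*$ has variance at most $4\Lambda^2/n$. For
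independent uniform $x,x'\in Q$ it follows that
$\E|G(x)-G(x')|\le\eta+3\Lambda/\sqrt n$. The same holds for the imaginary part.
Hence
\[
1=\E\ip{x-x'}{x}=\E\int(\phi(x)-\phi(x'))\overline{\psi(x)}\,d\mu
\le2K\big(\eta+3\Lambda/\sqrt n\big).
\]
This fails for $\eta=1/(4K)$ and large $n$, which proves (i).

\subsection{Large index sets}\label{large}
Suppose that (ii) fails. Subtracting $\phi(0)$ from $\phi$ preserves the
integral formula. So assume that $\phi(0)=0$, and that both maps are bounded by
some $K\ge1$.

Fix $0<\varepsilon<1$. Choose $\delta\le1$ such that
$\|\phi(x)\|_\infty\le\varepsilon$ when $\|x\|_2\le\delta$, and put
$\theta=\varepsilon\delta^2/K$. Choose $n\ge1$ such that
$\|\phi(x)\|_\infty\le\theta$ when $\|x\|_2\le n^{-1/2}$. For $T\subset A$ with
$|T|\le n$, write $x_T=n^{-1/2}\sum_{\alpha\in T}e_\alpha$, where $(e_\alpha)$
is the standard basis.

\emph{Independent variables.} Pairing with $\psi(e_\alpha)$ gives
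$\|\phi(x_{\{\alpha\}})\|_2^2\ge1/(nK^2)$. So one of the maps
$u=\operatorname{Re}\phi$ and $u=\operatorname{Im}\phi$ satisfies
$\|u(x_{\{\alpha\}})\|_2^2\ge1/(2nK^2)$ for $\aleph_n$ indices $\alpha$. For
each of these, choose a finite $D_\alpha\subset A$ such that the conditional
expectation $a_\alpha$ of $u(x_{\{\alpha\}})$, given the coordinates in
$D_\alpha$, satisfies $\|a_\alpha\|_2^2\ge1/(4nK^2)$. Note that
$|a_\alpha|\le\theta$.

By the $\Delta$-system lemma, we may keep $\aleph_n$ indices for which the
pairwise intersections of the $D_\alpha$ all equal one finite set $D_*$. The
coordinates in $D_*$ cut $\Omega_A$ into finitely many atoms. Hence there are an
atom, with conditional expectation $\E'$, and a set $I$ of $\aleph_n$ remaining
indices, such that $\E'a_\alpha^2\ge1/(4nK^2)$ for $\alpha\in I$. These
$a_\alpha$ are independent under $\E'$.

\emph{A free set.} For finite $T\subset I$, put
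$a_T=\prod_{\alpha\in T}a_\alpha$. The function $x\mapsto\E'[u(x)a_T]$ is
continuous on the weakly compact set $B$. By the Stone--Weierstrass theorem, it
depends only on the coordinates in a countable set $C(T)$.

There is an $n$-element set $S\subset I$ such that $\alpha\notin C(T)$ whenever
$\alpha\in S$ and $T\subset S\setminus\{\alpha\}$. To see this, take
$I_0\subset\dots\subset I_n=I$ with $|I_k|=\aleph_k$. For $k=n,\dots,1$ in turn,
choose $\alpha_k\in I_k\setminus I_{k-1}$ outside every $C(T)$ with
$T\subset I_{k-1}\cup\{\alpha_{k+1},\dots,\alpha_n\}$. This excludes at most
$\aleph_{k-1}$ points. Put $S=\{\alpha_1,\dots,\alpha_n\}$. Then
\begin{equation}\label{free}
\E'[u(x_T)a_{T'}]=\E'[u(x_{T'})a_{T'}],\qquad T'\subset T\subset S.
\end{equation}
Taking $T'=\emptyset$ gives $\E'u(x_S)=0$ and $\E'a_\alpha=0$ for
$\alpha\in S$. Taking $T'=\{\alpha\}$ gives
$\E'[u(x_S)a_\alpha]=\E'a_\alpha^2$.

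\emph{A Riesz product.} Consider the polynomial
\[
q(s)=\E'\Big[u(x_S)\prod_{\alpha\in S}(1+sa_\alpha)\Big].
\]
We have $q(0)=0$ and $q'(0)=\sigma^2$, where
$\sigma^2=\sum_S\E'a_\alpha^2\ge1/(4K^2)$. By Cauchy--Schwarz,
$\sigma^2\le K\sigma$. By independence, $|q(s)|\le Ke^{K^2|s|^2/2}$ for all
$s\in\C$. Cauchy's estimate then gives $|q''|\le M:=2Ke^{2K^2}$ on $[0,1]$. At
$s_0=1/(4K^2M)$, Taylor's formula yields
\begin{equation}\label{low}
q(s_0)\ge1/(32K^4M).
\end{equation}

Now form a random $T\subset S$ by keeping each point independently with
probability $\theta$. Then $\prod_S(1+s_0a_\alpha)$ is the average over $T$ of
$\prod_T(1+s_0a_\alpha/\theta)$. Each of the latter products is nonnegative and
has $\E'$-mean $1$. By \eqref{free}, we may replace $x_S$ by $x_T$ when
integrating against it. Therefore
\[
q(s_0)\le\E_T\|u(x_T)\|_\infty\le\varepsilon+K\,\PP(|T|>\delta^2n)
\le\varepsilon+K\theta/\delta^2=2\varepsilon .
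\]
For small $\varepsilon$ this contradicts \eqref{low}. \qed

\section{\bf Proof of Theorem \ref{one}}

\subsection{The three maps}
For (a), take $f_w$ from Lemma \ref{fin}(ii) with $\K=\R$, and put
$h_w=\overline{f_w}$. The proof in \S\ref{pf} never uses that $f_w$ and $h_w$
are real-valued. It gives regular maps bounded by $\sqrt{\kappa_\R}$, with
$\psi=\overline\phi$. Take $\Phi=\phi$.

For (b), take $\phi,\psi$ from Theorem \ref{main} or Theorem \ref{sup}. Let
$\zeta$ take the values $1$ and $i$ according to one extra coin toss, and put
\[
\Phi(x)=\tfrac1{\sqrt2}\Big(\zeta\,\phi(x)
+\overline\zeta\;\overline{\psi(\overline x)}\Big).
\]
Since $\E\zeta^2=0$, we get
$\int\Phi(x)\Phi(y)=\frac12(\ip x{\overline y}+\ip y{\overline x})=x\cdot y$.
The bound and the continuity are inherited from $\phi$ and $\psi$.

For (c), let $B_0$ be dense in $B$ with $|B_0|=|A|$. Apply Lemma \ref{fin}(ii)
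to each finite $D\subset B_0$, setting $f_w=0$ for $w\notin D$. Then apply
Lemma \ref{lim} along an ultrafilter that refines the order filter of these
sets. We get $f_w\in L^\infty(\Omega_A)$, bounded by $\sqrt{\kappa_\C}$, with
$\int f_wf_{w'}=w\cdot w'$ on $B_0$. With $c$ from Lemma \ref{BG}, the map
$x\mapsto\sum_wc_w(x)f_w$ is $L^\infty$-continuous, satisfies \eqref{single},
and is bounded by $\sqrt{\kappa_\C}/(1-\delta)$. Let $\Phi_1$ be its odd part,
and put $\Phi(x)=\|x\|_2\Phi_1(x/\|x\|_2)$ and $\Phi(0)=0$.

\subsection{Numerical bounds}\label{num}
Let $f_w,h_w$ be as in Lemma \ref{fin}(i) with $\K=\R$, and let $r$ be an
independent random sign. The functions $\frac12(f_w+h_w)+\frac i2r(f_w-h_w)$ are
bounded by $(\KG^\R)^{1/2}$, and their bilinear pairings are $w\cdot w'$. Hence
$\kappa_\R\le\KG^\R$.

Let $C_2$ be the best constant in von Neumann's inequality for polynomials of
degree at most two in any number of commuting contractions. Gupta proved that
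$C_2\le\frac{3\sqrt3}4\KG^\C$; see \cite[\S\S1--2]{GR}. The Varopoulos operators
$T_x(\lambda,v,\mu)=(x\cdot v,\mu x,0)$ on $\C\oplus l^2\oplus\C$, for
$x\in B$, are commuting contractions, and
$\|\sum a_{jk}T_{x_j}T_{x_k}\|=|\sum a_{jk}\,x_j\cdot x_k|$. Therefore
$\kappa_\R\le\kappa_\C\le C_2<1.8251$.

For the lower bound, put $c=1/\kappa_\R$. Use Lemma \ref{net} and
Lemma \ref{fin}(ii) with $\K=\R$, and write
\[
F=\sqrt c\sum_wp_w(g)f_w=u+iv,\qquad u^2+v^2\le1 .
\]
The vector $\xi=\sqrt d\,g$ is standard Gaussian. At each point of $\Sigma$, let
$m=|\E u\xi|$ and $q=\E u^2$. Since $\|\pi(g)-g\|_2\le\delta$ and $|\pi|\le1$,
\begin{align*}
\int m^2\,d\nu&\ge\operatorname{Re}\int\sum_j(\E F\xi_j)^2\,d\nu
=c\sum_j|\E\,\pi(g)\xi_j|^2\ge c(1-\delta)^2,\\
\int(2q-1)\,d\nu&\le\operatorname{Re}\int\E F^2\,d\nu=c\,\E|\pi(g)|^2\le c .
\end{align*}
Now $m=\E u\gamma$ for some standard normal variable $\gamma$. For $|u|\le1$ and
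$s>0$,
\[
u\gamma-\frac s2u^2\le|\gamma|-\frac s2+\frac{(s-|\gamma|)_+^2}{2s},
\qquad\text{and}\qquad
\E(s-|\gamma|)_+^2\le\sqrt{\frac2\pi}\,\frac{s^3}3 .
\]
Thus $m\le\sqrt{2/\pi}\,(1+s^2/6)-s/2+sq/2$. The choice $s=0.3$ gives
$m\le0.66+0.15q$. As $q\le1$, it follows that $m^2\le0.4356+0.2205q$.
Integrating and letting $\delta\to0$, we get $c\le0.4356+0.11025(1+c)$. Hence
$\kappa_\R\ge0.88975/0.54585>1.63$. \qed

\begin{remark}
In particular $C_2>1.63$, which improves the bound $C_2\ge\pi/2$ of Gupta and
Ray \cite{GR}.
\end{remark}

\section{\bf Projective boundedness and projective continuity}

\subsection{The two notions coincide}
A bounded $n$-linear functional $\eta$ on a product of Banach spaces is
\emph{projectively bounded} if, on the unit balls,
\[
\eta(x_1,\dots,x_n)=\int\phi_1(x_1)\cdots\phi_n(x_n)\,d\mu
\]
with bounded maps $\phi_i$ into $L^\infty(\mu)$. It is \emph{projectively
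continuous} if the $\phi_i$ can be chosen norm-continuous into $L^2(\mu)$. The
corresponding infima of $\prod_i\sup\|\phi_i\|_\infty$ are
$\|\eta\|_{\tilde{\mathcal V}_n}$ and $\|\eta\|_{\tilde V_n}$. The next
statement answers \cite[Problem 13.3]{B1} affirmatively and
\cite[Problem 13.4]{B1} negatively.

\begin{theorem}\label{multi}
For every $\eta$ we have
$\|\eta\|_{\tilde V_n}=\|\eta\|_{\tilde{\mathcal V}_n}$. The infimum is
unchanged if the $\phi_i$ are required to be continuous in the $L^\infty$-norm.
\end{theorem}

\begin{proof}
Apply Lemma \ref{BG} in each space, and replace $\phi_i(x)$ by
$\sum_wc_w(x)\phi_i(w)$. The new maps are $L^\infty$-continuous, and each bound
grows by a factor of at most $(1-\delta)^{-1}$. They still represent $\eta$,
because $\eta$ is bounded and multilinear and all the series converge
absolutely.
\end{proof}

Applied to Theorem \ref{main}, this argument shows that Theorem \ref{sup} holds
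for every $A$ if weak continuity is dropped and $C(\Omega_A)$ is replaced by
$L^\infty(\Omega_A)$.

\subsection{Two examples}
\textbf{i.} The inclusions in \cite[Problem 13.1]{B1} are proper. The example is
of the type used by Varopoulos \cite{V1}. Let $X=Y=\N\cup\{\infty\}$. Let $f$ be
block diagonal on $\N^2$, the $k$th block being an orthogonal matrix of order
$2^k$ with entries $\pm2^{-k/2}$. Put $f=0$ when either argument is $\infty$.

Then $f$ is continuous. It is the inner product of its rows with the basis
vectors, so it has a bounded integral representation. Suppose that
$f(m,n)=\ip{g(m)}{h(n)}$ with $g,h$ norm-continuous. Then
$f(m,n)=\ip{g(m)-g(\infty)}{h(n)-h(\infty)}$. Pairing the $k$th block with
itself gives
\[
2^k\le2^k\max_m\|g(m)-g(\infty)\|\,\max_n\|h(n)-h(\infty)\|,
\]
where the maxima are over that block. This is false for large $k$. Thus $f$ lies
in neither $G_2$ nor $\tilde V_2$.

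\medskip\noindent
\textbf{ii.} The answer to \cite[Problem 13.5]{B1} is negative: a bounded
functional need not be projectively bounded when its kernel has a bounded
integral representation. Let $\eta_0$ be a bounded trilinear functional on
$l^2(\N)$ that is not projectively bounded \cite{V2}. Partition $\N$ into sets
$I_i$ of size $4^i$, and define an isometry by $Je_i=2^{-i}\mathbf 1_{I_i}$. The
kernel of $\eta(x,y,z)=\eta_0(J^*x,J^*y,J^*z)$ is the absolutely convergent sum
\[
\sum_{i,j,k}2^{-i-j-k}\,\eta_0(e_i,e_j,e_k)\;
\mathbf 1_{I_i}\otimes\mathbf 1_{I_j}\otimes\mathbf 1_{I_k},
\]
which is a bounded integral representation. But $\eta(Jx,Jy,Jz)=\eta_0(x,y,z)$,
so $\eta$ is not projectively bounded.

\section{\bf What remains open}\label{open}

The constants in Theorem \ref{main}, Corollary \ref{cor} and
Theorem \ref{one}(a) are optimal and attained. Those in Theorem \ref{sup} and
Theorem \ref{one}(c) are optimal as infima. We have not determined the best
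bound when a single map on the complex ball must be weakly continuous.

\begin{problem}
What is the least bound in Theorem \ref{one}(b)? It lies between
$\sqrt{\kappa_\C}>1.276$ and $(2\KG^\C)^{1/2}<1.677$.
\end{problem}

\begin{problem}
Does Theorem \ref{sup} hold with $K=\KG$? Does it hold, with any bound, when
$\aleph_1\le|A|<\aleph_\omega$?
\end{problem}

\end{document}
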